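\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\de}{\Delta}
\newcommand{\les}{\lesssim}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\rmi}{\mathrm{in}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\YY}{\mathcal{Y}}
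\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathcal{X}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of the stability threshold for close-to-Couette\\ shear flows between no-slip walls in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the stability threshold theorem of Bedrossian, He, Iyer, Li and Wang for the 2D Navier--Stokes equations in a periodic channel with no-slip walls. The shear part of the datum lies in a neighborhood of the Couette flow that does not depend on the viscosity $\nu$. The proof allows fluctuations of size $\epsilon\nu^{1/2}$, with no logarithmic loss, whose vorticity is only square integrable in the wall-normal variable. We split the linearized vorticity into a part that vanishes at the walls and a boundary corrector transported by the \emph{exact} Couette flow. One Fourier multiplier estimate controls the first part together with the slip that it creates. Neither resolvent estimates for the perturbed shear nor a frozen-time scheme are needed.
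\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

This paper concerns the stability, at high Reynolds number, of shear flows near the Couette flow in the channel $\Omega=\mathbb{T}\times[-1,1]$. The velocity $\tilde u$ solves
\begin{equation}\label{NS}
\begin{aligned}
&\pa_t\tilde u+\tilde u\cdot\na\tilde u-\nu\de\tilde u+\na\tilde p=0,\qquad \na\cdot\tilde u=0,\\
&\tilde u|_{y=\pm1}=(\pm1,0),\qquad \tilde u|_{t=0}=(U_{\rmi}(y),0)+u_{\rmi}(x,y).
\end{aligned}
\end{equation}
Here $(U_\rmi,0)$ is the $x$-average of the datum, so that $U_\rmi(\pm1)=\pm1$. Bedrossian, He, Iyer, Li and Wang \cite{BHILW} proved enhanced dissipation and time-integrated inviscid damping when $U_\rmi-y$ is small independently of $\nu$ and $u_\rmi$ has size $\epsilon\nu^{1/2}|\log\nu|^{-2}$. Our aim is a simpler proof of their theorem.

Two other results are close to ours. Chen, Li, Wei and Zhang \cite{CLWZ20} obtained the threshold $\nu^{1/2}$ for $U_\rmi=y$. More recently, Li, Shen and Zhang \cite{LSZ26} obtained it, without a logarithm, for monotone profiles that are convex or concave. Their profiles need not be close to Couette, but $U_\rmi''$ may not change sign, so their theorem does not contain that of \cite{BHILW}. Both \cite{BHILW} and \cite{LSZ26} start from the Orr--Sommerfeld theory of \cite{CLWZ20,CWZ23}, sharpen it by weak-type resolvent bounds, and reach the time-dependent shear by the frozen-time method (see \cite{CWZ24}). The proof below uses none of these three steps, and it does not assume the Couette case.

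The background flow is
\begin{equation}\label{heat}
U(t,y):=y+e^{\nu t\pa_y^2}(U_\rmi-y),
\end{equation}
where the heat semigroup carries Dirichlet conditions. The difference $u=\tilde u-(U,0)$ satisfies
\begin{equation}\label{pert}
\begin{aligned}
&\pa_tu+U\pa_xu+(U'u^{(2)},0)+u\cdot\na u-\nu\de u+\na p=0,\\
&\na\cdot u=0,\qquad u|_{y=\pm1}=0,\qquad u|_{t=0}=u_\rmi,
\end{aligned}
\end{equation}
and its vorticity is $\omega=\curl u=\pa_xu^{(2)}-\pa_yu^{(1)}$. Write $f_k(y)=\frac1{2\pi}\int_{\mathbb T}f(x,y)e^{-ikx}\dd x$. The energy used in \cite{BHILW} is
\begin{align*}
E(T,\omega):=\|\omega_0\|_{L^\infty(0,T;L^2)}+\sum_{k\ne0}\Big(&\|e^{\zeta\nu^{1/3}t}(1-y^2)^{1/2}\omega_k\|_{L^\infty(0,T;L^2)}\\
&+\nu^{1/4}|k|^{1/2}\|e^{\zeta\nu^{1/3}t}\omega_k\|_{L^2(0,T;L^2)}\\
&+|k|\,\|e^{\zeta\nu^{1/3}t}u_k\|_{L^2(0,T;L^2)}\Big).
\end{align*}

\begin{theorem}\label{thm}
There are universal constants $\nu_0,\kappa,\epsilon,\zeta,C>0$ with the following property. Let $0<\nu<\nu_0$, and assume:
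\begin{enumerate}
\item Smallness:
\[
\|U_\rmi-y\|_{H^3(-1,1)}\le\kappa,\qquad \sum_{k\in\ZZ}\|\omega_{\rmi;k}\|_{L^2(-1,1)}\le\epsilon\nu^{1/2};
\]
\item Compatibility:
\[
\int_{-1}^1e^{\pm ky}\omega_{\rmi;k}\dd y=0\quad(k\in\ZZ),\qquad U_\rmi''(\pm1)=0.
\]
\end{enumerate}
Then the solution of \eqref{pert} obeys
\[
\sup_{T\ge0}E(T,\omega)\le C\sum_{k\in\ZZ}\|\omega_{\rmi;k}\|_{L^2(-1,1)}.
\]
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{BHILW} assumes $\|U_\rmi-y\|_{H^4}\le\kappa$, $\|\omega_\rmi\|_{H^2(\Omega)}\le\epsilon\nu^{1/2}|\log\nu|^{-2}$ and one more compatibility condition. Its conclusion is $\sup_TE(T,\omega)\le C\epsilon\nu^{1/2}|\log\nu|^{-1}$. This follows from Theorem \ref{thm}, because $\sum_k\|\omega_{\rmi;k}\|_{L^2}\le C\|\omega_\rmi\|_{H^1(\Omega)}$ by the Cauchy--Schwarz inequality.
\end{remark}

For shears near Couette, the threshold $\nu^{1/2}$ was proved on $\mathbb T\times\rr$ in \cite{BVW18}, and in the channel with Navier boundary conditions in \cite{BHIW25}. For the Couette flow on $\mathbb T\times\rr$, vorticities that are only $L^2$ in $y$ were treated in \cite{MZ20}. With no-slip walls, the boundary layer instability found in \cite{BGMZ25} indicates that the exponent $1/2$ cannot be lowered in Sobolev spaces.

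Several of our ingredients are borrowed. The splitting into a Navier part and an Airy boundary layer, the weighted norms, the high frequency estimate and the form of the bilinear estimates go back to \cite{CLWZ20}. He, Niu and Zhao \cite{HNZ26} use a related splitting for Robin boundary conditions: they treat the interior by an energy method and transport the corrector by frozen shears. The arctangent multiplier is a standard ghost weight; see \cite{Zil17,BGM17,BVW18}. The nonvanishing of the Airy integrals in Appendix \ref{app} is due to Wasow \cite{Was53} and Romanov \cite{Rom73}, and the deformation argument there follows Almog and Helffer \cite{AH21}. The simplification comes from the three observations listed in Section \ref{sec:setup}.

We use only textbook facts without proof: well-posedness for linear parabolic and Stokes problems, uniqueness of 2D weak solutions \cite{Temam}, the Hardy and Sobolev inequalities, the Paley--Wiener theorem, and the formulas for Airy functions listed in Appendix \ref{app}.

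\section{Outline}\label{sec:outline}

\subsection{Setup}\label{sec:setup}

Let $I=(-1,1)$ and $d(y)=1-|y|$. We write $\|\cdot\|$ and $\br{\cdot,\cdot}$ for the norm and inner product of $L^2(I)$, and $L^pL^q$ for $L^p(0,\infty;L^q(I))$. Also $\br z=(1+|z|^2)^{1/2}$, $\na_k=(ik,\pa_y)$ and $\de_k=\pa_y^2-k^2$. The constants $c,C$ and those implicit in $\les$ are universal. In particular they do not depend on $\kappa,\zeta,\nu_0$, which are decreased finitely many times.

All that we need from the shear is that the real function $V:=U-y$ satisfies
\begin{equation}\label{hypV}
V(t,\pm1)=0,\qquad \|V(t)\|_{H^3(I)}\le\kappa\qquad(t\ge0).
\end{equation}
This holds for \eqref{heat}. Indeed, $V$ and $V''$ vanish at the walls at $t=0$, so the expansion of $V$ in Dirichlet eigenfunctions can be differentiated three times in $L^2$. It shows that $\|\pa_y^jV(t)\|$ is nonincreasing for $j\le3$.

Up to a change of pressure, \eqref{pert} is the linear system
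\begin{equation}\label{lin}
\begin{aligned}
&\pa_tu+U\pa_xu+(U'u^{(2)},0)-\nu\de u+\na p=(-f_2,f_1),\\
&\na\cdot u=0,\qquad u|_{y=\pm1}=0,\qquad u|_{t=0}=u_\rmi,
\end{aligned}
\end{equation}
with $(f_1,f_2)=-u\omega$. For $k\ne0$ we have $u_k=(-\pa_y,ik)\psi_k$ and $\omega_k=\de_k\psi_k$. The no-slip condition says that $\psi_k\in H_0^2(I)$, or equivalently that $\omega_k$ is orthogonal to $e^{\pm ky}$.

For fixed $k$, \eqref{lin} is a Stokes system with a bounded perturbation. If $u_{\rmi;k}\in H^1_0$ and $f_{1;k},f_{2;k}\in L^2L^2$, it therefore has a unique solution
\[
u_k\in C_tH^1_0\cap L^2_{t,\mathrm{loc}}H^2\cap H^1_{t,\mathrm{loc}}L^2,
\]
and $\|\omega_k(t)\|$ grows at most exponentially. We always work with this solution.

Set
\[
\gamma:=\zeta\nu^{1/3},\qquad \chi:=\min\{\nu^{-1/4}d,1\},\qquad \Phi:=(\nu^{1/2}+\chi^2)^{1/2}.
\]
Since $\nu^{1/2}+\nu^{-1/2}d^2\ge2d$ and $\int_0^\infty(\nu^{1/2}+\nu^{-1/2}r^2)^{-1}\dd r=\pi/2$, we have $\Phi^2\ge d$ and $\|\Phi^{-1}\|\les1$. Thus
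\begin{equation}\label{Phi}
\|d^{1/2}g\|+\|g\|_{L^1}\les\|\Phi g\|.
\end{equation}
For $k\neq0$ define
\[
E_k[u]:=\|e^{\gamma t}\Phi\omega_k\|_{L^\infty L^2}+\nu^{1/4}|k|^{1/2}\|e^{\gamma t}\omega_k\|_{L^2L^2}+|k|\,\|e^{\gamma t}u_k\|_{L^2L^2}.
\]
The theorem rests on the following linear bound.

\begin{proposition}\label{pro:lin}
Assume \eqref{hypV}, with $\kappa,\zeta,\nu_0$ small and $0<\nu<\nu_0$. For each $k\ne0$, the solution of \eqref{lin} satisfies
\[
E_k[u]\les\|\omega_{\rmi;k}\|+\nu^{-1/4}|k|^{1/2}\|e^{\gamma t}f_{1;k}\|_{L^2L^2}+\nu^{-1/2}\|e^{\gamma t}f_{2;k}\|_{L^2L^2}.
\]
\end{proposition}

\begin{remark}
No bound on $\pa_tU$ is assumed. The shear may vary arbitrarily fast in time.
\end{remark}

Until the end of Section \ref{sec:lin} we keep the hypotheses of Proposition \ref{pro:lin} and fix $k\ge1$; negative $k$ follow by conjugation. We drop the index $k$, and \emph{we absorb the factor $e^{\gamma t}$ into $\omega,\psi,u,f_1,f_2$}. The vorticity equation becomes
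\begin{equation}\label{vort}
\begin{aligned}
&\pa_t\omega+ikU\omega-ikU''\psi-\nu\de_k\omega=\gamma\omega+F,\qquad F:=ikf_1+\pa_yf_2,\\
&\de_k\psi=\omega,\qquad\psi\in H^2_0(I).
\end{aligned}
\end{equation}
We use the parameters and the weight
\[
\ell:=(\nu/k)^{1/3},\qquad \sigma:=\nu^{1/2}k,\qquad \mu:=k\ell=\nu\ell^{-2}=\sigma^{2/3},\qquad \rho:=\min\{d/\ell,1\}.
\]
Here $\ell$ is the width of the boundary layer and $\mu$ is the enhanced dissipation rate. Note that $\gamma\le\zeta\mu$. The data are measured by
\[
\ff(t)^2:=\sigma^{-1}k^2\|f_1\|^2+\nu^{-1}\|f_2\|^2,\qquad \DD:=\|\omega_\rmi\|^2+\int_0^\infty\ff^2\dd t.
\]
With this notation Proposition \ref{pro:lin} reads $E_k^2\les\DD$, and
\begin{equation}\label{Fdual}
|\br{F,\varphi}|\le\ff\,\big(\sigma\|\varphi\|^2+\nu\|\varphi'\|^2\big)^{1/2},\qquad\varphi\in H^1_0(I).
\end{equation}

We first prove bounds that are $L^2$ in time. Two energy identities then give Proposition \ref{pro:lin}; see Section \ref{sec:st}.

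\medskip\noindent
\textbf{a) High Frequency Regime.} Here viscosity dominates the shear.

\begin{proposition}\label{pro:hi}
If $\nu k^2\ge1$, then $\sigma^2\|\omega\|_{L^2L^2}^2\les\DD$.
\end{proposition}

\noindent
\textbf{b) Low Frequency Regime.} This is the main case.

\begin{proposition}\label{pro:low}
If $\nu k^2\le1$, then
\begin{equation}\label{core}
k^2\|u\|_{L^2L^2}^2+\mu\|\rho^{1/2}\omega\|_{L^2L^2}^2\les\DD.
\end{equation}
\end{proposition}

Three obstacles are identified in \cite{BHILW}: the time dependence of $U$, the nonlocal term, and the vorticity created at the walls. We meet them as follows.

\medskip\noindent
\textbf{Observation A.} The boundary corrector can be transported by $y$ instead of $U$. Since $|U-y|\les\kappa d$, the resulting error has exactly the critical size, multiplied by $\kappa$. The Laplace transform is then applied only to a local equation that does not involve $U$.

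\medskip\noindent
\textbf{Observation B.} To absorb this error, one must bound the slip of the interior part with no loss, not even a logarithm. After a cutoff at distance $\ell$ from the walls, the interior part solves an equation on the whole line. Inviscid damping on the line controls its pairing with every $H^1$ function, including those that do not vanish at the walls. This bounds the slip and the nonlocal term at once.

\medskip\noindent
\textbf{Observation C.} Only $L^2_t$ bounds with weights vanishing at the walls are needed for the corrector. The unweighted bounds on $\omega$ follow afterwards, by testing \eqref{vort} with $\omega$ minus the harmonic extension of its wall values. So no time regularity of the slip is required.

\subsection{Linear Estimate: The Decomposition}\label{sec:dec}

Let $\nu k^2\le1$. We write $\omega=\theta+b$, where the Navier part $\theta\in C_tL^2\cap L^2_{t,\mathrm{loc}}H^1_0$ is the solution of
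\begin{equation}\label{deftheta}
\begin{aligned}
&\pa_t\theta+iky\theta-\nu\de_k\theta-\gamma\theta=F+ikU''\psi-ikV\omega,\\
&\theta|_{y=\pm1}=0,\qquad\theta|_{t=0}=\omega_\rmi.
\end{aligned}
\end{equation}
The right side is already known, so no fixed point is involved. By \eqref{vort}, $\omega$ solves the first line of \eqref{deftheta} as well. Therefore
\begin{align}
&\pa_tb+ikyb-\nu\de_kb=\gamma b,\qquad b|_{t=0}=0,\label{eqb}\\
&\pa_t\theta+ikU\theta-\nu\de_k\theta=\gamma\theta+F+ikU''\psi-ikVb.\label{eqtheta}
\end{align}
Both $\|\theta(t)\|$ and $\|b(t)\|$ grow at most exponentially. The no-slip condition links the two parts:
\begin{equation}\label{link}
\br{b,h_\pm}=-\br{\theta,h_\pm},\qquad h_\pm(y):=\frac{\sinh(k(1\pm y))}{\sinh 2k}.
\end{equation}
Integration by parts gives $\|\na_kh_\pm\|^2=k\coth2k\le2k$.

We measure $\theta$ and $b$ in the norms
\[
\|\theta\|_\YY^2:=\mu\|\theta\|^2+k^2\|\theta\|_*^2,\qquad \|b\|_\HH^2:=\|d^{1/2}b\|^2+\ell^{-1}\|d\,b\|^2,
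\]
where
\[
\|\theta\|_*:=\sup\big\{|\br{\theta,\varphi}|:\ \varphi\in H^1(I),\ \|\na_k\varphi\|\le1\big\}.
\]
It is essential that no boundary condition is imposed on $\varphi$.

\begin{proposition}\label{pro:Nav}
Let $\theta\in C([0,T];L^2)\cap L^2(0,T;H^1_0)$ solve
\[
\pa_t\theta+ikU\theta-\nu\de_k\theta=g_1+\pa_yg_2+g_3,
\]
with $g_1,g_2\in L^2(0,T;L^2)$ and $g_3\in L^2(0,T;H^1_0)$. Then
\[
\int_0^T\|\theta\|_\YY^2\dd t\les\|\theta(0)\|^2+\int_0^T\fg^2\dd t,\qquad
\fg^2:=\frac{\|g_1\|^2}{\mu}+\frac{\|g_2\|^2}{\nu}+\frac{\|\na_kg_3\|^2}{k^2}.
\]
\end{proposition}

\begin{proposition}\label{pro:BC}
Let $\nu k^2\le1$. Let $b\in C([0,\infty);L^2)$ grow at most exponentially and solve \eqref{eqb} in the sense of distributions. Then for all $T>0$,
\[
\int_0^T\|b\|_\HH^2\dd t\les\sum_\pm\int_0^T|\br{b,h_\pm}|^2\dd t.
\]
\end{proposition}

These two propositions are independent of each other. They are combined in Section \ref{sec:low} to give Proposition \ref{pro:low}.

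\subsection{Nonlinear Stability}

By Proposition \ref{pro:lin} and \eqref{Phi}, the nonlinearity defines a bilinear map of norm $O(\nu^{-1/2})$ on the space with norm $\sum_kE_k$. Theorem \ref{thm} then follows from the contraction principle. This is done in Section \ref{sec:NL}.

\section{The Linearized Problem}\label{sec:lin}

We will use the Sobolev and Hardy inequalities in the form
\begin{align}
\|g\|_{L^\infty}^2&\les r\|g'\|^2+r^{-1}\|g\|^2 &&(g\in H^1(I),\ 0<r\le1),\label{Sob}\\
\|g/d\|&\le2\|g'\| &&(g\in H^1_0(I)).\label{Hardy}
\end{align}
Since $|\rho'|,|\chi'|\le1/d$, these inequalities and \eqref{hypV} give
\begin{equation}\label{mult}
\|\na_k(\rho g)\|+\|\na_k(\chi g)\|\les\|\na_kg\|,\qquad\|\na_k(U''g)\|\les\kappa\|\na_kg\|\qquad(g\in H^1_0(I)).
\end{equation}
Also $\|u\|=\|\na_k\psi\|$, and
\begin{equation}\label{ell}
\|\omega\|^2=\|\psi''\|^2+2k^2\|\psi'\|^2+k^4\|\psi\|^2\ge\|\psi''\|^2+k^2\|u\|^2.
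\end{equation}

\subsection{Linear Estimates of the Navier Part}

\begin{proof}[Proof of Proposition \ref{pro:Nav}]
Put
\[
\mathcal A:=\int_0^T\|\theta\|_\YY^2\dd t,\qquad \mathcal G:=\nu\int_0^T\|\theta'\|^2\dd t,\qquad\mathcal R:=\|\theta(0)\|^2+\int_0^T\fg^2\dd t.
\]
Testing the equation with $\theta$ gives
\[
\frac12\ddt\|\theta\|^2+\nu\|\theta'\|^2\le\fg\,\big(\|\theta\|_\YY^2+\nu\|\theta'\|^2\big)^{1/2},
\]
so $\mathcal G\les\mathcal R+\sqrt{\mathcal R\mathcal A}$. By Young's inequality it is enough to prove
\begin{equation}\label{goalNav}
\mathcal A\les\mathcal R+\mathcal G.
\end{equation}

\noindent\textbf{Step 1: the part near the walls.}
We have $0\le1-\rho\le\ell/d$, so \eqref{Hardy} gives $\|(1-\rho)\theta\|\les\ell\|\theta'\|$. The support of $1-\rho$ has measure $2\ell$. By \eqref{Sob} with $r=1/k$,
\[
\|(1-\rho)\theta\|_*^2\les k^{-1}\|(1-\rho)\theta\|_{L^1}^2\les k^{-1}\ell^3\|\theta'\|^2.
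\]
Since $\mu\ell^2=k\ell^3=\nu$, we obtain
\begin{equation}\label{near}
\|(1-\rho)\theta\|_\YY^2\les\nu\|\theta'\|^2.
\end{equation}

\noindent\textbf{Step 2: passage to the line.}
Extend $\Theta:=\rho\theta$ by zero. Extend $V$ to a real function with $\|V(t)\|_{H^3(\rr)}\les\kappa$. For every $\varphi\in H^1(\rr)$, the product $\rho\varphi$ lies in $H^1_0(I)$ and is an admissible test function. Hence, on all of $\rr$,
\begin{equation}\label{line}
\pa_t\Theta+ik(y+V)\Theta-\nu\de_k\Theta=\wt g_1+\pa_y\wt g_2+\wt g_3,
\end{equation}
where the functions
\[
\wt g_1=\rho g_1-\rho'g_2-\nu\rho'\theta',\qquad\wt g_2=\rho g_2-\nu\rho'\theta,\qquad\wt g_3=\rho g_3
\]
are extended by zero. Note that $\wt g_3\in H^1(\rr)$. Let $\wt\fg$ be defined like $\fg$, with $\wt g_j$ in place of $g_j$. From $|\rho'|^2\le\mu/\nu$, \eqref{Hardy} and \eqref{mult} we get
\begin{equation}\label{gtilde}
\wt\fg^{\,2}\les\fg^2+\nu\|\theta'\|^2.
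\end{equation}

\noindent\textbf{Step 3: the multiplier.}
Let $\wh\Theta(\eta)=(2\pi)^{-1/2}\int e^{-i\eta y}\Theta\dd y$, and let $M$ be the Fourier multiplier with symbol
\[
m(\eta):=4+\arctan(\eta/k)+\arctan(\ell\eta)\in[\tfrac12,8].
\]
Set $Q:=\int_\rr(\nu\eta^2+km')|\wh\Theta|^2\dd\eta$. We have
\[
km'(\eta)=\frac{k^2}{k^2+\eta^2}+\frac{\mu}{1+\ell^2\eta^2},\qquad \nu\eta^2+\frac\mu{1+\ell^2\eta^2}\ge\mu.
\]
Therefore
\begin{equation}\label{Q}
\|\Theta\|_\YY^2\les\nu\|\Theta'\|^2+\mu\|\Theta\|^2+\int_\rr\frac{k^2|\wh\Theta|^2}{k^2+\eta^2}\dd\eta\les Q.
\end{equation}
For the first inequality, extend $\varphi\in H^1(I)$ to $\rr$ by reflection and a fixed cutoff. As $k\ge1$, this increases $\|\na_k\varphi\|_{L^2}$ by at most a universal factor.

Now test \eqref{line} with $M\Theta$. Multiplication by $iky$ becomes $-k\pa_\eta$, and $\wh\Theta\in H^1(\rr)$ because $\Theta$ has compact support. So this term contributes $\frac k2\int m'|\wh\Theta|^2\dd\eta$. We bound the forcing by the second inequality in \eqref{Q}, and find
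\begin{equation}\label{ghost}
\ddt\int_\rr m|\wh\Theta|^2\dd\eta+Q\le k\big|\br{[M,V]\Theta,\Theta}_{L^2(\rr)}\big|+C\,\wt\fg\,Q^{1/2}.
\end{equation}

It remains to bound the commutator. If $p_1\le r\le p_2$, then $\br{p_1}\br{p_2}\le2\br r^2+2|p_2-p_1|^2$. Divide by $\br r^2$ and integrate in $r$ to get
\[
|\arctan p_2-\arctan p_1|\le\frac{2|p_2-p_1|+2\pi|p_2-p_1|^2}{\br{p_1}\br{p_2}}.
\]
Since $1/k\le1$ and $\ell\le1$, it follows that
\[
|m(\eta)-m(\xi)|\les\br{\eta-\xi}^2\sqrt{m'(\eta)\,m'(\xi)}.
\]
On the Fourier side, $[M,V]$ has kernel $(2\pi)^{-1/2}(m(\eta)-m(\xi))\wh V(\eta-\xi)$. Young's convolution inequality gives
\[
k\big|\br{[M,V]\Theta,\Theta}_{L^2(\rr)}\big|\les\|\br\eta^2\wh V\|_{L^1(\rr)}\,Q\les\|V\|_{H^3(\rr)}\,Q\les\kappa Q.
\]
For small $\kappa$ this term is absorbed in \eqref{ghost}. By \eqref{gtilde}, $\int_0^TQ\dd t\les\mathcal R+\mathcal G$. Together with \eqref{Q} and \eqref{near}, this proves \eqref{goalNav}.
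\end{proof}

\subsection{Boundary Corrector}

We need one fact about the Airy equation on a half-line. It is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:Airy}
There is $\delta>0$ such that, for $0\le\beta\le1$ and $\Re z\ge\beta^2-\delta$, the equation $w''=(z+ix)w$ has a solution on $[0,\infty)$ with
\[
\int_0^\infty e^{-\beta x}w(x)\dd x=1,\qquad|w(x)|\les\br z^{1/2}e^{-c\br z^{1/2}x}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{pro:BC}]
Take $\zeta\le\delta$.

\medskip\noindent\textbf{Step 1: unit correctors.}
For $\Re s>0$ consider the ordinary differential equation
\begin{equation}\label{ODE}
(s-\gamma+iky-\nu\de_k)w=0.
\end{equation}
Let $d_\pm:=1\mp y$. In the variable $x=d_\pm/\ell$ the equation reads
\[
w_{xx}=(z_\pm\mp ix)w,\qquad z_\pm:=\frac{s-\gamma\pm ik+\nu k^2}{\mu},\qquad\Re z_\pm\ge\mu^2-\delta.
\]
Apply Lemma \ref{lem:Airy} with $\beta=k\ell=\mu\le1$. At the lower wall take $z=z_-$. At the upper wall take $z=\overline{z_+}$ and conjugate. After division by $\ell$, we obtain solutions $w_\pm$ of \eqref{ODE} on the half-lines $\{d_\pm\ge0\}$ with
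\[
\int_{d_\pm>0}e^{-kd_\pm}w_\pm\dd y=1,\qquad|w_\pm|\les\Lambda_\pm e^{-c\Lambda_\pm d_\pm},\qquad\Lambda_\pm:=\ell^{-1}\br{z_\pm}^{1/2}\ge\ell^{-1}.
\]
The pointwise bound gives
\[
\|w_\pm\|_\HH\les1,\qquad\int_{d_\pm>0}d_\pm|w_\pm|\dd y\les\ell.
\]
On $I$ we have $h_\pm=e^{-kd_\pm}-e^{-2k}h_\mp$, and $0\le h_\mp\le d_\pm/2$ by convexity. On the rest of the half-line, $d_\pm\ge2$. Hence
\[
\br{w_\pm,h_\pm}=1+O(\ell),\qquad\br{w_\pm,h_\mp}=O(\ell).
\]
Recall that $\ell\le\nu_0^{1/3}$ is small, and that the solution space of \eqref{ODE} has dimension two. So \eqref{ODE} has unique solutions $K_\pm(s)$ with $\br{K_\pm,h_\pm}=1$ and $\br{K_\pm,h_\mp}=0$, and
\begin{equation}\label{K}
\sup_{\Re s>0}\|K_\pm(s)\|_\HH\les1.
\end{equation}
The maps $s\mapsto K_\pm(s)$ are holomorphic. To see this, express them in a fundamental system of \eqref{ODE} that is entire in $s$, and use Cramer's rule.

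\medskip\noindent\textbf{Step 2: back to the time variable.}
Let $\mathcal L$ be the Laplace transform in $t$, and let $c_\pm(t):=\br{b(t),h_\pm}$. For large $\Re s$, the function $\mathcal Lb(s)$ is defined and solves \eqref{ODE}, because $b(0)=0$. Thus
\[
\mathcal Lb=\sum_\pm K_\pm\,\mathcal L(c_\pm\mathbf 1_{[0,T]})+\sum_\pm K_\pm\,\mathcal L(c_\pm\mathbf 1_{(T,\infty)}).
\]
Let $\HH$ be the weighted $L^2$ space with norm $\|\cdot\|_\HH$. The Paley--Wiener theorem says that $(2\pi)^{-1/2}\mathcal L$ is an isometry from $L^2(0,\infty;\HH)$ onto the $\HH$-valued Hardy space of $\{\Re s>0\}$. By \eqref{K}, the first sum is the transform of a function $b_1$ with
\[
\|b_1\|_{L^2(0,\infty;\HH)}\les\sum_\pm\|c_\pm\|_{L^2(0,T)}.
\]
Again by \eqref{K}, the second sum is $e^{-sT}$ times a Hardy function on some half-plane $\{\Re s>s_0\}$. It is therefore the transform of a function that vanishes on $(0,T)$. So $b=b_1$ on $(0,T)$, which proves the claim.
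\end{proof}

\subsection{Estimates in the Low Frequency Regime}\label{sec:low}

\begin{proof}[Proof of Proposition \ref{pro:low}]
Fix $T<\infty$ and let $\mathcal A:=\int_0^T\|\theta\|_\YY^2\dd t$, which is finite. By \eqref{link}, $|\br{b,h_\pm}|^2\le2k\|\theta\|_*^2$. Proposition \ref{pro:BC} then gives
\begin{equation}\label{bA}
k\int_0^T\|b\|_\HH^2\dd t\les\mathcal A.
\end{equation}
By \eqref{Hardy},
\[
\|u\|^2=-\br{\theta+b,\psi}\le\big(\|\theta\|_*+2\|d\,b\|\big)\|u\|.
\]
Moreover $k^2\le k/\ell$, $\rho\le1$ and $\mu\rho\le kd$. Hence
\begin{equation}\label{uA}
\int_0^T\big(k^2\|u\|^2+\mu\|\rho^{1/2}\omega\|^2\big)\dd t\les\int_0^T\big(\|\theta\|_\YY^2+k\|b\|_\HH^2\big)\dd t\les\mathcal A.
\end{equation}

Apply Proposition \ref{pro:Nav} to \eqref{eqtheta}, with
\[
g_1=ikf_1+\gamma\theta-ikVb,\qquad g_2=f_2,\qquad g_3=ikU''\psi.
\]
We have $\sigma\le\mu$, $\gamma\le\zeta\mu$, $|V|\les\kappa d$ and $k^2/\mu=k/\ell$. With \eqref{mult}, these give
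\[
\fg^2\les\ff^2+\zeta^2\mu\|\theta\|^2+\kappa^2k\|b\|_\HH^2+\kappa^2\|u\|^2.
\]
By \eqref{bA} and \eqref{uA}, we conclude that $\mathcal A\les\DD+(\zeta^2+\kappa^2)\mathcal A$. For small $\zeta$ and $\kappa$ this yields $\mathcal A\les\DD$. Now let $T\to\infty$ in \eqref{uA}.
\end{proof}

\subsection{Estimates in the High Frequency Regime}

\begin{proof}[Proof of Proposition \ref{pro:hi}]
Test \eqref{vort} with $-\psi$ and take real parts. The term with $U''$ drops out, and
\[
|\Re\br{ikU\omega,\psi}|=k\,|\Im\br{U'\psi',\psi}|\le\tfrac12\|U'\|_{L^\infty}\|u\|^2.
\]
We may assume that $\gamma+\frac12\|U'\|_{L^\infty}\le\frac34$. Since $\sigma\le\nu k^2$, \eqref{Fdual} gives
\[
\frac12\ddt\|u\|^2+\nu\|\omega\|^2\le\frac34\|u\|^2+\nu^{1/2}\ff\,\|u\|.
\]
By \eqref{ell}, $\|u\|^2\le k^{-2}\|\omega\|^2\le\nu\|\omega\|^2$. Multiplying by $2k^2$, we find
\[
\ddt\big(k^2\|u\|^2\big)+\frac12\sigma^2\|\omega\|^2\le2\ff\,\sigma\|\omega\|.
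\]
Apply Young's inequality, integrate in time, and use $k\|u_\rmi\|\le\|\omega_\rmi\|$.
\end{proof}

In this regime $\mu\le\sigma^2$ and $k\|u\|\le\sigma\|\omega\|$. So \eqref{core} holds for every $k\ge1$.

\subsection{Space-time Estimates}\label{sec:st}

\begin{proof}[Proof of Proposition \ref{pro:lin}]
\textbf{Step 1: the unweighted vorticity.} We claim that
\begin{equation}\label{unw}
\nu^{1/2}\|\omega\|_{L^\infty L^2}^2+\sigma\|\omega\|_{L^2L^2}^2\les\DD.
\end{equation}
Define
\[
H:=\omega(t,1)h_++\omega(t,-1)h_-,\qquad\varphi:=\omega-H\in H^1_0,\qquad N^2:=\nu\|\na_k\omega\|^2+\|\omega\|^2.
\]
Since $\de_kH=0$ and $\br{\omega,H}=0$,
\[
\|\na_k\omega\|^2=\|\na_k\varphi\|^2+\|\na_kH\|^2,\qquad\|\varphi\|^2=\|\omega\|^2+\|H\|^2.
\]
The functions $\cosh ky$ and $\sinh ky$ are orthogonal, and their norms are comparable for $k\ge1$. Thus $\|\na_kH\|\les k\|H\|\le k\|\varphi\|$, and so $\|\na_k\omega\|\les\|\na_k\varphi\|$. Let $J:=\{y\in I:d\ge\nu^{1/2}\}$. Comparing $\omega$ on $I\setminus J$ with its inward translate by $\nu^{1/2}$, we get $\|\omega\|^2\les\nu\|\omega'\|^2+\|\omega\|_{L^2(J)}^2$. Therefore
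\begin{equation}\label{coerc}
N^2\les\nu\|\na_k\varphi\|^2+\|\omega\|_{L^2(J)}^2.
\end{equation}
Next, \eqref{Sob} with $r=\nu^{1/2}$ gives
\begin{equation}\label{Hbd}
\|\na_kH\|^2\les k\|\omega\|_{L^\infty}^2\les k\nu^{-1/2}N^2=\sigma^{-1}k^2N^2.
\end{equation}
In particular $\sigma\|H\|^2\les N^2$. Also $\sigma\|\omega\|^2\le(1+\sigma^2)\|\omega\|^2\le N^2$. By \eqref{Fdual}, it follows that $|\br{F,\varphi}|\les\ff N$.

Test \eqref{vort} with $\varphi$ and take real parts. The time derivative gives
\[
-\Re\br{\na_k\pa_t\psi,\na_k\varphi}=-\Re\br{\na_k\pa_t\psi,\na_k\omega}=\frac12\ddt\|\omega\|^2.
\]
The first equality uses $\pa_t\psi\in H^1_0$. The second uses $\psi\in H^2_0$, and is justified by mollifying in time. The viscous term gives $\nu\|\na_k\varphi\|^2$. Two integrations by parts show that $\br{U\omega-U''\psi,H}=2\br{\psi,U'H'}$. Hence
\begin{align*}
\frac12\ddt\|\omega\|^2+\nu\|\na_k\varphi\|^2&=\gamma\|\omega\|^2+\Re\br{F,\varphi}+\Re\br{ik\psi,U''\omega+2U'H'}\\
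&\le\gamma N^2+C\big(\ff+\sigma^{-1/2}k\|u\|\big)N,
\end{align*}
where we used \eqref{Hbd} and $\sigma^{-1/2}k\ge1$. By \eqref{coerc} and the smallness of $\gamma$,
\begin{equation}\label{enst}
\ddt\|\omega\|^2+cN^2\les\ff^2+\sigma^{-1}k^2\|u\|^2+\|\omega\|_{L^2(J)}^2.
\end{equation}

Suppose $\sigma\le1$. Then $\rho\ge\nu^{1/2}/\ell=\sigma/\mu$ on $J$. By \eqref{core}, the right side of \eqref{enst} has time integral $\les\DD/\sigma$. Since $\nu^{1/2}\le\sigma$, this proves \eqref{unw}.

Suppose $\sigma\ge1$. By Proposition \ref{pro:hi}, the same time integral is $\les\DD$. This bounds the first term of \eqref{unw}. Proposition \ref{pro:hi} bounds the second term directly.

\medskip\noindent\textbf{Step 2: the weighted vorticity.}
Test \eqref{vort} with $\chi^2\omega\in H^1_0$. Since $\Re\br{\omega',(\chi^2\omega)'}=\|(\chi\omega)'\|^2-\|\chi'\omega\|^2$, we obtain
\[
\frac12\ddt\|\chi\omega\|^2+\nu\|(\chi\omega)'\|^2\le\nu\|\chi'\omega\|^2+\gamma\|\chi\omega\|^2+k|\br{\chi^2U''\psi,\omega}|+|\br{F,\chi^2\omega}|.
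\]
We have $\nu|\chi'|^2\le\nu^{1/2}\le\sigma$. We also have $\gamma\chi^2\le\mu\rho$, because $\ell\le\nu^{1/4}$. One integration by parts and \eqref{mult} give
\[
|\br{\chi^2U''\psi,\omega}|\le\|\na_k(\chi^2U''\psi)\|\,\|u\|\les\|u\|^2.
\]
Finally, $(\chi^2\omega)'=\chi(\chi\omega)'+\chi\chi'\omega$, so \eqref{Fdual} gives
\[
|\br{F,\chi^2\omega}|\les\ff\,\big(\sigma\|\omega\|^2+\nu\|(\chi\omega)'\|^2\big)^{1/2}.
\]
By Young's inequality,
\[
\ddt\|\chi\omega\|^2\les\ff^2+\sigma\|\omega\|^2+\mu\|\rho^{1/2}\omega\|^2+k^2\|u\|^2.
\]
From \eqref{core} and \eqref{unw} we get $\|\chi\omega\|_{L^\infty L^2}^2\les\DD$. Adding \eqref{core} and \eqref{unw} to this bound gives $E_k^2\les\DD$.
\end{proof}

\section{Nonlinear Estimates}\label{sec:NL}

We now restore the index $k$ and display the factor $e^{\gamma t}$ again. Put
\[
E_0[u]:=\|\omega_0\|_{L^\infty L^2},\qquad\|u\|_\XX:=\sum_{k\in\ZZ}E_k[u].
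\]
Let $\XX$ be the space of real, divergence-free fields $u\in L^\infty(0,\infty;H^1_0(\Omega))$ with $\|u\|_\XX<\infty$. Since $\Phi\ge\nu^{1/4}$, this norm controls $\nu^{1/4}\|u\|_{L^\infty_tH^1(\Omega)}$, and $\XX$ is a Banach space. By \eqref{Phi}, $\sup_TE(T,\omega)\les\|u\|_\XX$.

\begin{proof}[Proof of Theorem \ref{thm}]
The zero mode of \eqref{lin} satisfies $u_0^{(2)}=0$ and $(\pa_t-\nu\pa_y^2)u_0^{(1)}=-f_{2;0}$, with Dirichlet conditions. Testing with $-\pa_y^2u_0^{(1)}$ gives
\begin{equation}\label{zero}
E_0[u]\le\|\omega_{\rmi;0}\|+\nu^{-1/2}\|f_{2;0}\|_{L^2L^2}.
\end{equation}

Let $u,v\in\XX$ have vorticities $\omega$ and $\varpi$, and set $(f_1,f_2):=-u\varpi$. Thus
\[
f_{1;k}=-\sum_{j\in\ZZ}u_j^{(1)}\varpi_{k-j},\qquad f_{2;k}=-\sum_{j\ne0}u_j^{(2)}\varpi_{k-j}.
\]
Integrate from the nearest wall, and use incompressibility and \eqref{ell}. This gives
\begin{equation}\label{pt1}
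|u_j^{(2)}|\le d^{1/2}|j|\,\|u_j\|,\qquad|u_j^{(1)}|\le d^{1/2}\|\omega_j\|.
\end{equation}
We also have
\begin{equation}\label{pt2}
\|u_j^{(1)}\|_{L^\infty L^\infty}\le\|\omega_j\|_{L^\infty L^1}\les E_j[u].
\end{equation}
The first inequality is clear for $j=0$. For $j\ne0$, extend $\psi_j\in H^2_0$ and $\omega_j$ by zero, and differentiate the identity $\psi_j=-\frac1{2|j|}e^{-|j||\cdot|}*\omega_j$. The second inequality is \eqref{Phi}.

By the first bound in \eqref{pt1} and by \eqref{Phi}, for every $k$,
\begin{equation}\label{f2}
\|e^{\gamma t}f_{2;k}\|_{L^2L^2}\le\sum_{j\ne0}|j|\,\|e^{\gamma t}u_j\|_{L^2L^2}\|d^{1/2}\varpi_{k-j}\|_{L^\infty L^2}\les\sum_jE_j[u]E_{k-j}[v].
\end{equation}
Now let $k\ne0$. If $|j|\ge|k|/2$, the second bound in \eqref{pt1} gives
\[
\|e^{\gamma t}u_j^{(1)}\varpi_{k-j}\|_{L^2L^2}\le\|e^{\gamma t}\omega_j\|_{L^2L^2}\|d^{1/2}\varpi_{k-j}\|_{L^\infty L^2}\les\frac{E_j[u]E_{k-j}[v]}{\nu^{1/4}|k|^{1/2}}.
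\]
If $|j|<|k|/2$, then $|k-j|\ge|k|/2$, and \eqref{pt2} gives
\[
\|e^{\gamma t}u_j^{(1)}\varpi_{k-j}\|_{L^2L^2}\le\|u_j^{(1)}\|_{L^\infty L^\infty}\|e^{\gamma t}\varpi_{k-j}\|_{L^2L^2}\les\frac{E_j[u]E_{k-j}[v]}{\nu^{1/4}|k|^{1/2}}.
\]
Summing over $j$, we get
\begin{equation}\label{f1}
\nu^{-1/4}|k|^{1/2}\|e^{\gamma t}f_{1;k}\|_{L^2L^2}\les\nu^{-1/2}\sum_jE_j[u]E_{k-j}[v].
\end{equation}

Let $u^{\rm lin}$ solve \eqref{lin}, mode by mode, with datum $u_\rmi$ and no force. Let $\mathcal B(u,v)$ solve it with zero datum and $(f_1,f_2)=-u\varpi$. Sum Proposition \ref{pro:lin} over $k\neq0$, add \eqref{zero}, and insert \eqref{f2} and \eqref{f1}. With $\varepsilon_0:=\sum_k\|\omega_{\rmi;k}\|$, we find
\[
\|u^{\rm lin}\|_\XX\le C_0\varepsilon_0,\qquad\|\mathcal B(u,v)\|_\XX\le C_0\nu^{-1/2}\|u\|_\XX\|v\|_\XX
\]
for a universal $C_0$. Choose $\epsilon$ with $4C_0^2\epsilon<1$. Since $\varepsilon_0\le\epsilon\nu^{1/2}$, the map $u\mapsto u^{\rm lin}+\mathcal B(u,u)$ is a contraction of the ball $\{\|u\|_\XX\le2C_0\varepsilon_0\}$ into itself.

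The fixed point is a weak solution of \eqref{pert} in $L^\infty_tH^1_0(\Omega)$. In two dimensions, weak solutions in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1_0)$ are unique \cite[Chapter III]{Temam}. So the fixed point is the solution of \eqref{pert}, and $\sup_TE(T,\omega)\les\varepsilon_0$.
\end{proof}

\appendix

\section{Properties of the Airy Function}\label{app}

Here we prove Lemma \ref{lem:Airy}. The statements of Lemmas \ref{lem:Wasow} and \ref{lem:def} are known \cite{Was53,Rom73,AH21}. We include short proofs so that nothing rests on tables or on a machine computation. We use the following facts from \cite[\S\S9.2, 9.4, 9.7, 9.9, 9.10]{DLMF}.
\begin{enumerate}
\item[(i)] $\Ai$ and $\Bi$ are entire solutions of $f''(\tau)=\tau f(\tau)$ and are real on $\rr$. The zeros of $\Ai$ are real and negative, and $\int_0^\infty\Ai=\frac13$.
\item[(ii)] As $|\tau|\to\infty$, uniformly in closed subsectors of $|\arg\tau|<\pi$,
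\[
\Ai(\tau)\sim\frac{e^{-\frac23\tau^{3/2}}}{2\sqrt\pi\,\tau^{1/4}},\qquad\frac{\Ai'(\tau)}{\Ai(\tau)}\sim-\tau^{1/2}.
\]
\item[(iii)] $\Ai(e^{\pm2\pi i/3}\tau)=\frac12e^{\pm i\pi/3}\big(\Ai(\tau)\mp i\Bi(\tau)\big)$.
\item[(iv)] The Taylor coefficients of $\Bi$ at $0$ are nonnegative, and $\Bi(0)\Bi'(0)=\frac{\sqrt3}{2\pi}>\frac14$.
\end{enumerate}

Set $W(z):=\Ai(e^{-i\pi/3}z)$. Then $x\mapsto W(z+ix)$ solves $w''=(z+ix)w$. The zeros of $W$ lie on the ray $\arg z=-2\pi/3$, away from the origin. So $W\ne0$ on $\Pi:=\{\Re z\ge-\delta_1\}$ for some $\delta_1>0$. For $z\in\Pi$ and $0\le\beta\le1$ define
\[
q(z):=-\frac{iW'(z)}{W(z)},\qquad D(\beta,z):=\int_0^\infty e^{-\beta x}W(z+ix)\dd x.
\]

\begin{lemma}\label{lem:decay}
For $z\in\Pi$ and $x\ge0$, we have $|W(z+ix)|\les|W(z)|e^{-c\br z^{1/2}x}$. Moreover, $z^{1/2}D(\beta,z)/W(z)\to1$ as $|z|\to\infty$ in $\Pi$, uniformly in $\beta\in[0,1]$.
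\end{lemma}

\begin{proof}
By (ii), $q(z)\sim z^{1/2}$ at infinity in $\Pi$. So $\Re q\ge\frac12\br z^{1/2}$ outside a compact subset of $\Pi$, on which $q$ is bounded. Since
\begin{equation}\label{Wq}
\frac{W(z+ix)}{W(z)}=\exp\Big(-\int_0^xq(z+ir)\dd r\Big),
\end{equation}
this quotient has modulus $\les\exp(-\frac12\int_0^x\br{z+ir}^{1/2}\dd r)$. Now $|z+ir|\ge|z|/2$ unless $|z|/2\le r\le3|z|/2$. These exceptional $r$ fill at most two thirds of $[0,x]$, which proves the first claim.

For the second claim, substitute $x=X/|z|^{1/2}$. Take any sequence of pairs $(\beta,z)$ with $|z|\to\infty$ and $\arg z\to\alpha\in[-\frac\pi2,\frac\pi2]$. The quotient \eqref{Wq} tends to $\exp(-e^{i\alpha/2}X)$ and is dominated by $Ce^{-cX}$. Hence $|z|^{1/2}D/W\to e^{-i\alpha/2}$.
\end{proof}

Let $A(\tau):=\frac13-\int_0^\tau\Ai$. By (i), (ii) and Cauchy's theorem,
\begin{equation}\label{DA}
D(0,z)=e^{-i\pi/6}A(e^{-i\pi/3}z).
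\end{equation}

\begin{lemma}[Wasow]\label{lem:Wasow}
The function $A$ has no zeros in the sector $|\arg\tau|\le5\pi/6$.
\end{lemma}

\begin{proof}
Let $B(\tau):=\int_0^\tau\Bi$. Integrating (iii) gives
\begin{equation}\label{conn}
A(e^{\pm2\pi i/3}\tau)=\tfrac12\big(1-A(\tau)\mp iB(\tau)\big).
\end{equation}

\noindent\textbf{Step 1: the sector $|\arg\tau|\le2\pi/3$.}
Put $\xi=\frac23\tau^{3/2}$ and $S(\xi):=e^\xi A(\tau)$. The function $S$ is holomorphic in $\mathbb C\setminus(-\infty,0]$ and continuous up to each side of the cut, with $S(0)=\frac13$. By \eqref{DA}, Lemma \ref{lem:decay}, (ii) and conjugation symmetry, $S=O(|\xi|^{-1/2})$ at infinity. For $s=\frac23r^{3/2}>0$, \eqref{conn} gives $\Im S(se^{\mp i\pi})=\pm\frac12e^{-s}B(r)$. Cauchy's formula on a keyhole contour therefore yields
\begin{equation}\label{Stj}
S(\xi)=\int_0^\infty\frac{n(s)}{s+\xi}\dd s,\qquad n(s):=\frac{e^{-s}B(r)}{2\pi}\ge\frac{se^{-s}}{2\pi}.
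\end{equation}
The lower bound holds because $\Bi(r)\ge\Bi(0)+\Bi'(0)r\ge r^{1/2}$, by (iv). Letting $\xi\downarrow0$ gives $\int_0^\infty n(s)s^{-1}\dd s=\frac13$.

Thus $S>0$ on $[0,\infty)$. Everywhere else, including both sides of the cut, $\Im S\ne0$. So $A$ has no zeros in this sector.

\medskip\noindent\textbf{Step 2: the rest.}
By conjugation, it suffices to show that $A(e^{2\pi i/3}\tau)\ne0$ for $0<\arg\tau\le\pi/6$. For such $\tau$ we have $\xi=X+iY$ with $0<Y\le X$. Adding the two identities in \eqref{conn} gives
\[
G:=-e^{-\xi}A(e^{2\pi i/3}\tau)=S(-\xi)+e^{-2\xi}S(\xi)-e^{-\xi}.
\]
We show that $\Im G>0$. By \eqref{Stj},
\[
P:=\Im S(-\xi)=Y\int_0^\infty\frac{n(s)}{|s-\xi|^2}\dd s>0,\qquad|\Im S(\xi)|\le P,\qquad0<\Re S(\xi)\le\tfrac13.
\]
Consequently
\[
\Im G\ge(1-e^{-2X})P+e^{-X}\sin Y\,\big(1-2e^{-X}\cos Y\,\Re S(\xi)\big).
\]
The last bracket lies between $\frac13$ and $1+e^{-X}$. If $\sin Y\ge0$, we are done.

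Otherwise $X\ge Y>\pi$, and $-\sin Y\le\min\{1,Y-\pi\}\le Y/4$. The probability measure $se^{-s}\dd s$ has first moment $2$ and second moment $6$. By \eqref{Stj} and Jensen's inequality,
\[
P\ge\frac{Y}{2\pi(|\xi|^2-4X+6)}\ge\frac{Y}{4\pi(X^2-2X+3)}.
\]
It follows that
\[
\Im G\ge\frac{Ye^{-X}(1+e^{-X})}{4}\Big(\frac{e^X-1}{\pi(X^2-2X+3)}-1\Big).
\]
At $X=\pi$ we have $e^X-1>22>21>\pi(X^2-2X+3)$. The difference of the two sides increases for $X\ge\pi$, because $e^X>2\pi(X-1)$ there. Hence $\Im G>0$.
\end{proof}

\begin{lemma}\label{lem:def}
If $0\le\beta\le1$ and $\Re z\ge\beta^2/2$, then $D(\beta,z)\ne0$.
\end{lemma}

\begin{proof}
Let $w(x)=W(z+ix)$, so that $w'(0)=-qW$. Testing $w''=(z+ix)w$ with $w$ on $(0,\infty)$ gives
\[
|W(z)|^2\Re q(z)=\int_0^\infty\big(|w'|^2+\Re z\,|w|^2\big)\dd x.
\]
Thus $\Re q>0$ when $\Re z\ge0$. Next, integrate by parts in the definition of $D$, once directly and once after using the equation for $w$. This gives
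\[
\pa_zD=iW-i\beta D,\qquad\pa_\beta D=i(q-\beta)W+i(\beta^2-z)D.
\]

Suppose that $D(\beta_0,z_0)=0$ and $\Re z_0\ge\beta_0^2/2$. Solve
\[
z'(\beta)=\beta-q(z(\beta)),\qquad z(\beta_0)=z_0,
\]
for decreasing $\beta$. The derivative of $\Re z(\beta)-\beta^2/2$ is $-\Re q$, which is negative while $\Re z\ge0$. So the inequality $\Re z(\beta)\ge\beta^2/2$ persists for $\beta\le\beta_0$. Since $|q|\les\br z^{1/2}$, the solution exists down to $\beta=0$. Along it,
\[
\frac{\mathrm d}{\mathrm d\beta}D(\beta,z(\beta))=i(\beta q-z)\,D(\beta,z(\beta)).
\]
Hence $D(0,z(0))=0$ with $\Re z(0)\ge0$. By \eqref{DA}, this contradicts Lemma \ref{lem:Wasow}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Airy}]
The function $\br z^{1/2}|D(\beta,z)/W(z)|$ is continuous on $[0,1]\times\Pi$. It tends to $1$ at infinity by Lemma \ref{lem:decay}. It is positive for $\Re z\ge\beta^2$ by Lemma \ref{lem:def}. By compactness, there is $\delta\in(0,\delta_1]$ such that it is bounded below by a positive constant on $\{\Re z\ge\beta^2-\delta\}$. By Lemma \ref{lem:decay}, the function $w(x):=W(z+ix)/D(\beta,z)$ has the required properties.
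\end{proof}

\end{document}
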